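\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\cp}{cap}

\title{Maximal capacity of connected clusters of equal spherical conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equal conducting balls which touch or overlap form a cluster, and its capacity depends on how they are joined. We prove in every dimension $d\ge2$ that among all connected clusters of $n$ equal balls, branched or not, the straight string is the unique one of largest capacity. As a consequence, among connected sets of given length the segment maximizes the capacity of the tubular neighborhood of any given radius. The proof rests on a concavity property of the equilibrium potential of collinear balls.
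\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification (MSC2020): 31B15, 31A15, 35B50}}

\section{Introduction and statement of results}

Let $K$ be a finite union of closed balls in $\R^d$, $d\ge2$, regarded as a perfect conductor. Its equilibrium potential $u=u_K$ is the continuous solution of
\begin{equation}\label{eq:u}
\left\{
\begin{array}{ll}
\Delta u=0 & \mbox{in } \R^d\setminus K,\\
u=1 & \mbox{on } K,\\
u(\bx)\to0 & \mbox{as } |\bx|\to\infty, \mbox{ if } d\ge3,\\
u(\bx)=-\log|\bx|+O(1)\quad & \mbox{as } |\bx|\to\infty, \mbox{ if } d=2,
\end{array}
\right.
\end{equation}
and its capacity is given by
\begin{equation}\label{eq:cap}
\cp K=\int_{\R^d}|\nabla u|^2 \quad (d\ge3),\qquad
\log\cp K=\lim_{|\bx|\to\infty}\big(u(\bx)-1+\log|\bx|\big)\quad(d=2).
\end{equation}
These are the Newtonian and the logarithmic capacity. Both are defined for all compact sets, increase with the set, and are homogeneous under dilations.

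In three dimensions $\cp K$ is the charge carried by $K$ at unit potential. It is also the rate at which $K$ loses heat when kept at unit temperature. With the second interpretation in mind, Glasser and Davison \cite{GD} found numerically that the capacity of two equal balls decreases as they approach each other. Eremenko proved this, using the fact that a contraction does not increase capacity (see \cite{E,I}). Ivanisvili \cite{I} showed that the flux from one of two unequal balls need not be monotone. Solynin \cite{S1} surveyed the subject and collected open problems on configurations of $n$ balls. The result closest to ours is his theorem, stated in \cite{S2}, that the straight string has the largest Newtonian capacity among all \emph{strings} of $n$ equal balls in $\R^3$, that is, among configurations in which each ball touches the next.

A connected cluster need not be a string, because it may branch. The simplest example is a ball touched by three mutually disjoint balls of the same size. Their four centers are not the image of the centers of a string of four balls under any contraction, so the comparison just mentioned does not apply. To our knowledge, the maximal capacity of a general connected cluster has not been determined before. We determine it here, for every $n$ and every $d$.

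We write $B(\bx,r)$ for the closed ball, and $X_r=\bigcup_{\bx\in X}B(\bx,r)$ for $X\subset\R^d$. A finite set $X$ is called \emph{$\ell$-connected} if the graph joining its points at distance at most $\ell$ is connected. Let $\be=(1,0,\dots,0)$, and call $\R\be$ the axis. The straight string is
\begin{equation}\label{eq:string}
S_n=\bigcup_{j=1}^nB(s_j\be,r),\qquad s_j=\Big(j-\frac{n+1}2\Big)\ell .
\end{equation}

\begin{thm}\label{main}
Let $d\ge2$ and $r,\ell>0$. If $X\subset\R^d$ is an $\ell$-connected set of $n$ points, then
\begin{equation}\label{eq:main}
\cp X_r\le\cp S_n .
\end{equation}
Equality holds if and only if $X$ is congruent to $\{s_1\be,\dots,s_n\be\}$.
\end{thm}

For $\ell=2r$ the hypothesis says exactly that $X_r$ is connected, and $S_n$ is the string of touching balls. No relation between $\ell$ and $r$ is required, however, so the theorem also covers separated and heavily overlapping balls. Letting $\ell\to0$ leads to a sharp inequality between capacity and length, where length means the Hausdorff measure $\mathcal H^1$.

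\begin{thm}\label{main2}
Let $d\ge2$, let $\Sigma\subset\R^d$ be a compact connected set with $\mathcal H^1(\Sigma)\le L<\infty$, and let $I$ be a segment of length $L$. Then
\begin{equation}
\cp\Sigma_r\le\cp I_r\qquad\mbox{for every } r>0 .
\end{equation}
\end{thm}

The analogous inequality for the volume of $\Sigma_r$ is known (see \cite{MT}). We do not discuss the case of equality in Theorem \ref{main2}, nor clusters of unequal balls.

Both theorems depend on a property of collinear balls. Let
\begin{equation}
\Pi(\bx)=(\bx\cdot\be,|\bx|^2),\qquad Q=\Pi(\R^d)=\{(z,q):q\ge z^2\}.
\end{equation}
Axially symmetric functions of $\bx$ are functions of $\Pi(\bx)$, and balls centered on the axis correspond to half-planes in the variables $(z,q)$.

\begin{thm}\label{concave}
Let $K\subset\R^d$, $d\ge2$, be a finite union of balls of arbitrary radii centered on the axis, and write $1-u_K=W\circ\Pi$. Then $W$ is log-concave on $Q$.
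\end{thm}

The potential of a positive measure on the axis is convex in $(z,q)$. Gustafsson and Sakai \cite[Proposition 4.12]{GS} made an observation of this kind for measures on a hyperplane. It does not give Theorem \ref{concave}, since the image charges representing $u_K$ have both signs already for two balls. We use instead a concavity maximum principle in the spirit of Korevaar \cite{K} and Alvarez, Lasry and Lions \cite{ALL}, with spheres centered on the axis in the role of straight lines.

Theorem \ref{concave} implies that the potential of $S_n$ is the upper envelope of radial superharmonic functions centered on the axis. We may therefore cut it, with no loss of energy, into pieces which belong to the links of the string and whose overlaps are radial. A radial overlap is unaffected by rotations, so the pieces can be reassembled along an arbitrary tree. To estimate the energy of the result we use the identity for maxima and minima which underlies the strong subadditivity of capacity. The estimate is a counterpart of Hunter's spanning tree bound \cite{H} for the probability of a union. We also use polarization, for which we refer to \cite{BS}.

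Section \ref{sec:pot} collects elementary facts on $u_K$, and Section \ref{sec:conc} contains the proof of Theorem \ref{concave}. The cutting and reassembling is done in Section \ref{sec:tree}. Theorems \ref{main} and \ref{main2} are deduced in Section \ref{sec:proof}.

\section{Potentials of unions of balls}\label{sec:pot}

Let $K$ be a finite union of balls. The function $u_K$ is superharmonic in $\R^d$. It is less than $1$ in the unbounded component of $\R^d\setminus K$ and equals $1$ elsewhere. Since $u_K\ge u_B$ for each ball $B\subset K$, we have $0\le1-u_K\le C\operatorname{dist}(\cdot,K)$. The interior gradient estimate then shows that $u_K$ is Lipschitz in $\R^d$.

\begin{lem}\label{lem:refl}
Let $H$ be a closed half-space and $\sigma$ the reflection in $\p H$. Suppose that each of the balls $B$ forming $K$ either has its center in $H$ or satisfies $\sigma B\subset K$. Then $u_K\ge u_K\circ\sigma$ in $H$.
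\end{lem}

\begin{proof}
If $\bx,\bc\in H$, then $|\bx-\bc|\le|\sigma\bx-\bc|$. So the hypothesis implies that $\bx\in K$ whenever $\bx\in H$ and $\sigma\bx\in K$. Hence $u_K-u_K\circ\sigma$ is harmonic in the interior of $H\setminus K$. It is nonnegative on $K$, vanishes on $\p H$, and tends to $0$ at infinity. The maximum principle gives the claim.
\end{proof}

In the rest of this section and in Section \ref{sec:conc}, the centers of the balls lie on the segment from $a\be$ to $b\be$, where $a\le b$. We put
\[
\Omega=\R^d\setminus K,\qquad w=1-u_K=W\circ\Pi .
\]
A ray issuing orthogonally from the axis meets $K$ in an initial segment, if at all. So $\Omega$ is connected and $w>0$ in $\Omega$. The function $W$ is continuous on $Q$ and smooth in the interior of $\Pi(\Omega)$. Since $|\bx-s\be|^2$ is an affine function of $\Pi(\bx)$, the set $\Pi(\Omega)$ is the intersection of $Q$ with finitely many open half-planes. In particular it is convex.

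\begin{lem}\label{lem:normal}
If $\bx\in\Omega$ is not on the axis, then $W_q(\Pi(\bx))>0$ and
\begin{equation}\label{eq:normal}
\nabla w(\bx)=2W_q(\Pi(\bx))\,(\bx-s\be)\quad\mbox{for some } s\in[a,b].
\end{equation}
In particular, $W$ is nondecreasing in $q$ on $Q$.
\end{lem}

\begin{proof}
Let $\nu$ be a unit vector with $\nu\cdot(\bx-a\be)\ge0$ and $\nu\cdot(\bx-b\be)\ge0$. The half-space $\{\by:\nu\cdot(\by-\bx)\le0\}$ contains all centers, so Lemma \ref{lem:refl} gives $\nu\cdot\nabla w(\bx)\ge0$. By Farkas' lemma, $\nabla w(\bx)$ is a nonnegative combination of $\bx-a\be$ and $\bx-b\be$. Comparing with $\nabla w=W_z\be+2W_q\bx$, we obtain $W_q\ge0$ and \eqref{eq:normal}.

Let $\be'$ be a unit vector orthogonal to $\be$. The harmonic function $\be'\cdot\nabla w=2W_q\,\bx\cdot\be'$ is nonnegative in the connected set $\Omega\cap\{\bx\cdot\be'>0\}$. It is not identically zero, by the behavior of $w$ at infinity. Hence it is positive there.
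\end{proof}

\section{Concavity of the potential of collinear balls}\label{sec:conc}

\begin{proof}[Proof of Theorem \ref{concave}]
Since $W$ vanishes outside the convex set $\Pi(\Omega)$, it suffices to prove that $\log W$ is concave on that set. For $\epsilon>0$ let $W_\epsilon=W+\epsilon\sqrt W$. For $\bx_0,\bx_1\in\Omega$ and $0\le\lambda\le1$ let
\begin{equation}
F(\bx_0,\bx_1,\lambda)=w(\bx_0)^{1-\lambda}w(\bx_1)^\lambda-W_\epsilon(Z),\qquad
Z=(1-\lambda)\Pi(\bx_0)+\lambda\Pi(\bx_1).
\end{equation}
Suppose that the assertion is false. Then we can fix $\epsilon$ so small that $M=\sup F>0$.

\medskip
\noindent\emph{Step 1: the supremum is attained.}
Take a maximizing sequence along which $F>0$ and, by symmetry, $\lambda\le1/2$. We claim that $Z$ stays bounded. If $d\ge3$, this holds because $w\le1$ while $W_\epsilon\to1+\epsilon$ at infinity. If $d=2$, then $|W-\frac12\log(1+q)|\le C$. The arithmetic-geometric mean inequality and the concavity of the logarithm give $F\le2C-\epsilon\sqrt{W(Z)}$, and the claim follows again.

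Consequently $M<\infty$, and $\bx_0$ and $\lambda|\bx_1|^2$ are bounded. Passing to a subsequence, let $\bx_0\to\bar\bx_0$, $Z\to\bar Z$ and $\lambda\to\bar\lambda$. Suppose that $\bar\lambda=0$. Then $\lambda|\bx_1|\to0$, so $\bar Z=\Pi(\bar\bx_0)+(0,\tau)$ with $\tau\ge0$. Also $\limsup w(\bx_1)^\lambda\le1$, since $w(\bx)\le Ce^{|\bx|}$. Lemma \ref{lem:normal} then gives $M\le w(\bar\bx_0)-W(\bar Z)\le0$, which is false. So $\bar\lambda>0$, and we may assume that $\bx_1$ converges too. Both limit points belong to $\Omega$ because $M>0$.

From now on $(\bx_0,\bx_1,\lambda)$ denotes a maximum point, with $0<\lambda<1$. We have $\Pi(\bx_0)\ne\Pi(\bx_1)$, again because $M>0$. As $Q$ is strictly convex, $Z=\Pi(\bx_*)$ for a point $\bx_*\in\Omega$ off the axis. In particular $W_\epsilon$ is smooth near $Z$.

\medskip
\noindent\emph{Step 2: first order conditions.}
Let $f=\log w$, $m=w(\bx_0)^{1-\lambda}w(\bx_1)^\lambda$, and
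\[
P(\bx)=p_0+p_1\,\bx\cdot\be+p_2|\bx|^2,\qquad (p_1,p_2)=m^{-1}\nabla W_\epsilon(Z).
\]
Differentiating $F$ in $\bx_i$ gives $\nabla f(\bx_i)=\nabla P(\bx_i)$. Differentiating in $\lambda$ gives $f(\bx_1)-f(\bx_0)=P(\bx_1)-P(\bx_0)$. So we can choose $p_0$ such that $g=f-P$ satisfies
\begin{equation}\label{eq:first}
g(\bx_i)=0,\qquad\nabla g(\bx_i)=0,\qquad i=0,1.
\end{equation}
Then $\log m=P(\bx_*)$. Since $\Delta f=-|\nabla f|^2$, we have $\Delta g(\bx_i)=-\Delta P-|\nabla P(\bx_i)|^2$. Here $\Delta P$ is a constant, and
\[
|\nabla P|^2=p_1^2+4p_1p_2\,\bx\cdot\be+4p_2^2|\bx|^2
\]
is an affine function of $\Pi(\bx)$. Therefore
\begin{equation}\label{eq:avg}
(1-\lambda)\Delta g(\bx_0)+\lambda\Delta g(\bx_1)=-\Delta P-|\nabla P(\bx_*)|^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: tangential variations.}
Let $\Lambda$ be the preimage under $\Pi$ of the line through $\Pi(\bx_0)$ and $\Pi(\bx_1)$. It contains $\bx_0,\bx_1,\bx_*$, and it is either a sphere centered on the axis or a hyperplane orthogonal to the axis. In both cases it has a unit normal of the form $\nu(\by)=\alpha\by+\beta\be$ with constants $\alpha,\beta$.

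If $\by\in\Lambda$ is close to $\bx_0$, then $Z=(1-\lambda')\Pi(\by)+\lambda'\Pi(\bx_1)$ for some $\lambda'\in(0,1)$. The inequality $F(\by,\bx_1,\lambda')\le M$ reads
\[
(1-\lambda')f(\by)+\lambda'f(\bx_1)\le\log m=(1-\lambda')P(\by)+\lambda'P(\bx_1),
\]
that is, $g(\by)\le0$. The same holds near $\bx_1$. By \eqref{eq:first}, the Hessian of $g$ at $\bx_i$ is thus nonpositive on the tangent space of $\Lambda$. Writing $g_{\nu\nu}=\nu\cdot(\nabla^2g)\nu$, we get
\begin{equation}\label{eq:tang}
g_{\nu\nu}(\bx_i)\ge\Delta g(\bx_i),\qquad i=0,1 .
\end{equation}

\medskip
\noindent\emph{Step 4: normal variations.}
For $\by\in\Lambda$ define $\theta=\theta(\by)$ by $\Pi(\by)=(1-\theta)\Pi(\bx_0)+\theta\Pi(\bx_1)$, and let
\[
T_t\by=\by+t\nu(\by)=(1+\alpha t)\by+\beta t\be .
\]
For fixed $t$, the point $\Pi(T_t\by)$ is an affine function of $\Pi(\by)$. Hence
\begin{equation}\label{eq:affine}
\Pi(T_t\by)=(1-\theta(\by))\,\Pi(T_t\bx_0)+\theta(\by)\,\Pi(T_t\bx_1).
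\end{equation}
Using $(\by,t)$ as normal coordinates, define a smooth function $\psi$ near $\bx_*$ by
\[
\psi(T_t\by)=(1-\theta(\by))f(T_t\bx_0)+\theta(\by)f(T_t\bx_1).
\]
By \eqref{eq:affine}, the value of $e^\psi-w-\epsilon\sqrt w$ at $T_t\by$ is $F(T_t\bx_0,T_t\bx_1,\theta(\by))$. So this function has a local maximum at $\bx_*$.

On the other hand, \eqref{eq:affine} and \eqref{eq:first} give
\[
(\psi-P)(T_t\by)=\frac{t^2}2\Big((1-\theta(\by))g_{\nu\nu}(\bx_0)+\theta(\by)g_{\nu\nu}(\bx_1)\Big)+O(t^3).
\]
Here $t$ is the signed distance to $\Lambda$ and $\theta(\bx_*)=\lambda$. Thus at $\bx_*$ we have $\nabla\psi=\nabla P$ and, by \eqref{eq:tang} and \eqref{eq:avg},
\[
\Delta\psi=\Delta P+(1-\lambda)g_{\nu\nu}(\bx_0)+\lambda g_{\nu\nu}(\bx_1)\ge-|\nabla\psi|^2 .
\]
This means that $\Delta e^\psi(\bx_*)\ge0$. Since $\nabla w(\bx_*)\ne0$ by Lemma \ref{lem:normal}, we conclude that
\[
\Delta\big(e^\psi-w-\epsilon\sqrt w\big)\ge\frac\epsilon4\,w^{-3/2}|\nabla w|^2>0\quad\mbox{at }\bx_* .
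\]
This is impossible at a local maximum.
\end{proof}

What we need from Theorem \ref{concave} is that the superlevel sets of $u_K$ are unions of balls centered on the segment.

\begin{cor}\label{cor:ball}
For each $\bx\in\R^d$ there is $s\in[a,b]$ such that $u_K\ge u_K(\bx)$ on $B(s\be,|\bx-s\be|)$.
\end{cor}

\begin{proof}
If $\bx\in K$, take the center of one of the balls containing $\bx$. If $\bx\in\Omega$ is off the axis, take $s$ from \eqref{eq:normal}, so that $W_z=-2sW_q$ at $\Pi(\bx)$. The concave function $\log W$ lies below its tangent plane at $\Pi(\bx)$, that is,
\[
\log w(\by)\le\log w(\bx)+\frac{W_q(\Pi(\bx))}{w(\bx)}\big(|\by-s\be|^2-|\bx-s\be|^2\big),\qquad\by\in\Omega .
\]
Since $W_q>0$, and $w=0$ on $K$, the claim follows for such $\bx$. For points on the axis it follows by continuity and the compactness of $[a,b]$.
\end{proof}

\section{Test functions on trees}\label{sec:tree}

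From here on $u$ denotes the potential of the string $S_n$. Let $\Gamma$ be its leading term at infinity. Thus $\Gamma(\bx)=A|\bx|^{2-d}$ if $d\ge3$ and $\Gamma(\bx)=A-\log|\bx|$ if $d=2$, for a constant $A$. Let $\V$ be the class of Lipschitz functions $v$ on $\R^d$ such that
\begin{equation}\label{eq:class}
v-\Gamma=O(|\bx|^{1-d}),\qquad\nabla(v-\Gamma)=O(|\bx|^{-d})\qquad\mbox{as }|\bx|\to\infty,
\end{equation}
and define the energy by
\begin{equation}
E(v)=\int_{\R^d}|\nabla v|^2\quad(d\ge3),\qquad
E(v)=\lim_{R\to\infty}\Big(\int_{B(\bc,R)}|\nabla v|^2-2\pi\log R\Big)\quad(d=2).
\end{equation}
For $d=2$ we have $|\nabla v|^2=|\bx|^{-2}+O(|\bx|^{-3})$, so the limit exists and does not depend on $\bc$.

By a \emph{copy} of $v$ we mean a function $v\circ J$, where $J$ is an isometry of $\R^d$. Copies of $v\in\V$ belong to $\V$ and have the same energy, and the constants in \eqref{eq:class} are uniform when $J(0)$ is bounded. The supremum and the infimum of a family in $\V$ with uniform constants, including the Lipschitz constant, belong to $\V$. Indeed, the second condition in \eqref{eq:class} is a bound for the Lipschitz constant of $v-\Gamma$ on $B(\bx,|\bx|/2)$. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum.

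For $s\in[s_1,s_n]$ and $[a,b]\subset[s_1,s_n]$, let
\begin{equation}\label{eq:pieces}
\phi_s(\rho)=\min_{B(s\be,\rho)}u,\qquad
\Phi_s(\bx)=\phi_s(|\bx-s\be|),\qquad
U_{[a,b]}=\max_{a\le s\le b}\Phi_s .
\end{equation}
The profile $\phi_s$ is nonincreasing, and $\phi_{-s}=\phi_s$ by the symmetry of $S_n$. By the minimum principle, $\Phi_s$ is the minimum of the copies $u\circ J$ with $J(s\be)=s\be$. Hence $\Phi_s$ is superharmonic, and $\Phi_s$ and $U_{[a,b]}$ belong to $\V$.

The following notion is needed only for the case of equality. We call $v\in\V$ \emph{assembled} if there are finitely many functions, each a copy of $u$ or of some $\Phi_s$, such that at every point $v$ agrees with one of them. Copies, finite maxima and finite minima of assembled functions are assembled.

The aim of this section is to prove the next proposition.

\begin{prop}\label{prop:tree}
Let $1\le k\le n$ with $n-k$ even, and let $b=(k-1)\ell/2$. For every $\ell$-connected set $Y\subset\R^d$ of $k$ points there is an assembled function $v$ such that
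\begin{equation}\label{eq:tree}
v\ge\phi_b(|\cdot-\by|)\quad\mbox{for all }\by\in Y,\qquad\mbox{and}\qquad E(v)\le E(U_{[-b,b]}).
\end{equation}
\end{prop}

We use four lemmas, which are proved in Subsections \ref{pf:energy}--\ref{pf:link}. The first bounds the energy of a maximum. The second shows that the bound is exact along the straight string.

\begin{lem}\label{lem:energy}
Let $v,v',\Phi\in\V$. If $\Phi$ is superharmonic and $v\wedge v'\ge\Phi$, then
\[
E(v\vee v')\le E(v)+E(v')-E(\Phi),
\]
with equality if $v\wedge v'=\Phi$.
\end{lem}

\begin{lem}\label{lem:cut}
We have $U_{[s_1,s_n]}=u$. If $s_1\le a\le b\le c\le s_n$, then $U_{[a,b]}$ is assembled and
\begin{equation}\label{eq:cut}
E(U_{[a,c]})=E(U_{[a,b]})+E(U_{[b,c]})-E(\Phi_b).
\end{equation}
\end{lem}

The third lemma allows a link to be attached to a more central ball than its original neighbor, which is what makes branching possible. The fourth takes care of links shorter than $\ell$.

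\begin{lem}\label{lem:order}
If $j<n$ and $s_j\ge0$, then $\phi_{s_j}\ge\phi_{s_{j+1}}$.
\end{lem}

\begin{lem}\label{lem:link}
Let $[a,b]\subset[s_1,s_n]$ and $0<|\by-\by'|\le b-a$. There is an assembled function $V$ such that
\[
V\ge\phi_a(|\cdot-\by'|),\qquad V\ge\phi_b(|\cdot-\by|),\qquad E(V)=E(U_{[a,b]}).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
We argue by induction on $k$, with $n$ fixed. If $k=1$, take a translate of $\Phi_0$. If $k=2$, apply Lemma \ref{lem:link} to the interval $[-\ell/2,\ell/2]$.

Let $k\ge3$, and choose a spanning tree of $Y$ with edges of length at most $\ell$. It has two leaves $\by_1,\by_2$, which are not adjacent. So their neighbors $\by_1',\by_2'$ belong to the $\ell$-connected set $Y'=Y\setminus\{\by_1,\by_2\}$. Put $a=b-\ell\ge0$. Since $n-k$ is even, $a$ and $b$ are consecutive terms of the sequence $s_j$.

Let $v_0$ be the function provided for $Y'$ by the induction hypothesis. For $i=1,2$, let $V_i$ be the function provided by Lemma \ref{lem:link} for $[a,b]$ and the points $\by_i',\by_i$, and put $v_i=v_{i-1}\vee V_i$. Both $v_{i-1}$ and $V_i$ lie above $\phi_a(|\cdot-\by_i'|)$, which is a copy of $\Phi_a$. So Lemma \ref{lem:energy} gives
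\[
E(v_i)\le E(v_{i-1})+E(U_{[a,b]})-E(\Phi_a),\qquad i=1,2 .
\]
Adding these inequalities, and using \eqref{eq:cut} twice together with the symmetry of $S_n$, we obtain
\[
E(v_2)\le E(U_{[-a,a]})+2E(U_{[a,b]})-2E(\Phi_a)=E(U_{[-b,b]}).
\]
Moreover $v_2\ge V_i\ge\phi_b(|\cdot-\by_i|)$. For $\by\in Y'$ we have $v_2\ge v_0\ge\phi_a(|\cdot-\by|)\ge\phi_b(|\cdot-\by|)$ by Lemma \ref{lem:order}. Thus the assembled function $v=v_2$ satisfies \eqref{eq:tree}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:energy}}\label{pf:energy}

Almost everywhere, $|\nabla(v\vee v')|^2+|\nabla(v\wedge v')|^2=|\nabla v|^2+|\nabla v'|^2$. Hence
\[
E(v\vee v')=E(v)+E(v')-E(v\wedge v'),
\]
and it remains to show that $E(v\wedge v')\ge E(\Phi)$. Let $h=v\wedge v'-\Phi\ge0$. Then
\[
E(v\wedge v')-E(\Phi)=2\int\nabla\Phi\cdot\nabla h+\int|\nabla h|^2,
\]
where the integrals converge absolutely by \eqref{eq:class}. Let $\chi_R(\bx)=\chi(|\bx|/R)$, where $\chi\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $\Phi$ is superharmonic,
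\[
0\le\int\nabla\Phi\cdot\nabla(\chi_Rh)=\int\chi_R\nabla\Phi\cdot\nabla h+O(R^{1-d}).
\]
Letting $R\to\infty$ gives $\int\nabla\Phi\cdot\nabla h\ge0$. \qed

\subsection{Proof of Lemma \ref{lem:cut}}

Clearly $\Phi_s\le u$. By Corollary \ref{cor:ball}, for every $\bx$ there is $s^*\in[s_1,s_n]$ with $\Phi_{s^*}(\bx)=u(\bx)$. So $U_{[s_1,s_n]}=u$.

The quantity $|\by-s\be|^2-|\bx-s\be|^2$ is affine in $s$. Hence, for $s'\le s\le s''$,
\[
B(s\be,|\bx-s\be|)\subset B(s'\be,|\bx-s'\be|)\cup B(s''\be,|\bx-s''\be|),
\]
and therefore
\begin{equation}\label{eq:quasi}
\Phi_s\ge\Phi_{s'}\wedge\Phi_{s''}.
\end{equation}
It follows that $U_{[a,b]}\wedge U_{[b,c]}=\Phi_b$. Since $U_{[a,b]}\vee U_{[b,c]}=U_{[a,c]}$, Lemma \ref{lem:energy} gives \eqref{eq:cut}.

Finally, \eqref{eq:quasi} shows that $U_{[a,b]}(\bx)$ equals $\Phi_a(\bx)$ if $s^*<a$, and equals $\Phi_b(\bx)$ if $s^*>b$. Otherwise it equals $u(\bx)$. So $U_{[a,b]}$ is assembled. \qed

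\subsection{Proof of Lemma \ref{lem:order}}

Let $H=\{\bx:\bx\cdot\be\le s_j+\ell/2\}$ and let $\sigma$ be the reflection in $\p H$. It maps $s_i\be$, $j<i\le n$, to $s_{2j+1-i}\be$. This is again a center of $S_n$, because $2j\ge n+1$. So $u\ge u\circ\sigma$ in $H$ by Lemma \ref{lem:refl}.

Let $\by\in B(s_j\be,\rho)$. If $\by\in H$, then $u(\by)\ge u(\sigma\by)$ and $\sigma\by\in B(s_{j+1}\be,\rho)$. If $\by\notin H$, then $\by$ itself belongs to $B(s_{j+1}\be,\rho)$. In both cases $u(\by)\ge\phi_{s_{j+1}}(\rho)$. \qed

\subsection{Proof of Lemma \ref{lem:link}}\label{pf:link}

Let $\tilde\by$ be the point at distance $b-a$ from $\by'$ on the ray from $\by'$ through $\by$. There is a copy $\tilde V$ of $U_{[a,b]}$ which lies above both $\phi_a(|\cdot-\by'|)$ and $\phi_b(|\cdot-\tilde\by|)$. If $\tilde\by=\by$, we take $V=\tilde V$.

Otherwise let $H=\{\bx:|\bx-\by|\le|\bx-\tilde\by|\}$ and let $\sigma$ be the reflection in $\p H$. Then $\by,\by'\in H$ and $\sigma\tilde\by=\by$. Let $V$ be the polarization of $\tilde V$, that is,
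\[
V=\tilde V\vee(\tilde V\circ\sigma)\quad\mbox{in }H,\qquad
V=\tilde V\wedge(\tilde V\circ\sigma)\quad\mbox{in }\R^d\setminus H .
\]
The two formulas agree on $\p H$, so $V$ belongs to $\V$ and is assembled. For almost every $\bx$,
\[
|\nabla V(\bx)|^2+|\nabla V(\sigma\bx)|^2=|\nabla\tilde V(\bx)|^2+|\nabla\tilde V(\sigma\bx)|^2 .
\]
Integrating over large balls centered on $\p H$ gives $E(V)=E(\tilde V)$.

Polarization preserves pointwise inequalities. If $\phi$ is nonincreasing, it takes $\phi(|\cdot-\bc|)$ to $\phi(|\cdot-\bc'|)$, where $\bc'$ is whichever of $\bc,\sigma\bc$ lies in $H$. This yields the two lower bounds for $V$. \qed

\section{Proofs of Theorem \ref{main} and Theorem \ref{main2}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $n\ge2$. Let $K=X_r$, and let $v$ be given by Proposition \ref{prop:tree} with $Y=X$ and $k=n$, so that $b=s_n$. Since $\phi_{s_n}=1$ on $[0,r]$ and $U_{[s_1,s_n]}=u$, we have
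\begin{equation}\label{eq:test}
v\ge1\quad\mbox{on }K,\qquad E(v)\le E(u).
\end{equation}
If $d\ge3$, the Dirichlet principle gives
\[
\cp K\le E(v)\le E(u)=\cp S_n,
\]
and equality forces $v=u_K$.

If $d=2$, then $E(u_K)$ is defined by the same limit as before, and Green's formula gives $E(u_K)=-2\pi\log\cp K$. Likewise $E(u)=-2\pi\log\cp S_n$. The function $h=v-u_K$ tends at infinity to $\delta=\log(\cp S_n/\cp K)$. It is nonnegative on $K$, which supports the positive measure $-\Delta u_K$. With $\chi_R$ as in Subsection \ref{pf:energy},
\[
0\le\lim_{R\to\infty}\int\nabla u_K\cdot\nabla(\chi_Rh)=\int\nabla u_K\cdot\nabla h+2\pi\delta .
\]
Together with \eqref{eq:test}, this gives
\[
-2\pi\delta\ge E(v)-E(u_K)=2\int\nabla u_K\cdot\nabla h+\int|\nabla h|^2\ge-4\pi\delta+\int|\nabla h|^2 .
\]
So $\delta\ge0$, and $\delta=0$ again forces $v=u_K$. This proves \eqref{eq:main}.

Suppose now that equality holds. Then $u_K=v$ is assembled, so $\R^d$ is covered by finitely many closed sets, on each of which $u_K$ agrees with a copy of $u$ or of some $\Phi_s$. Each of these copies of $u$ is the potential of a string congruent to $S_n$. Take a ball containing $K$ and all these strings. One of the closed sets contains a nonempty open set $D$ outside this ball.

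Assume first that $u_K$ agrees on $D$ with a copy of some $\Phi_s$, centered at $\bc$. By analyticity, $u_K$ is then an affine function of $|\bx-\bc|^{2-d}$, or of $\log|\bx-\bc|$ if $d=2$, in the whole unbounded component of $\R^d\setminus K$. The boundary of this component is therefore a sphere. It is covered by finitely many spheres of radius $r$, so its radius is $r$. Then $\cp K=\cp B(\bc,r)<\cp S_n$, a contradiction.

Hence $u_K=u_S$ on $D$ for a string $S$ congruent to $S_n$. By analyticity, $u_K=u_S$ on the closure of the unbounded component $G$ of $\R^d\setminus(K\cup S)$. On $\p G$ both functions equal $1$. Since $u_S<1$ off $S$, and $u_K<1$ in the unbounded component of $\R^d\setminus K$, we get $\p G\subset K\cap S$. The set $\R^d\setminus S$ is connected, so $G=\R^d\setminus S$. Thus $\p S\subset K\subset S$, and consequently $\p S\subset\p K$.

Now $\p S$ contains an open piece of each of its $n$ spheres, namely a neighborhood of the equator. Each such piece is covered by the finitely many spheres $\p B(\bx,r)$, $\bx\in X$, so each sphere of $S$ is one of these. Therefore $X$ is the set of centers of $S$. The converse is obvious.
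\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $L>0$ and $0\in I$. We use two standard facts: a compact connected set of finite length is arcwise connected, and the length of an arc is at least the distance between its endpoints \cite[Chapter 3]{F}.

Let $Y\subset\Sigma$ be finite. Start from one point of $Y$, and join each further point to the set already built by an arc in $\Sigma$, stopped when it first meets that set. Split the arcs at the junction points and at the points of $Y$. We obtain $m$ arcs, say, which meet only at endpoints. Replacing them by their chords, we get a connected graph of $m$ segments, of total length at most $L$, whose vertices include $Y$.

Divide each segment into the least possible number of parts of length at most $\ell$. The endpoints of these parts form an $\ell$-connected set which contains $Y$ and has $n\le L/\ell+m+1$ points. Since $(n-1)\ell\le L+m\ell$, the string $S_n$ is congruent to a subset of $(1+m\ell/L)I_r$. Applying Theorem \ref{main} and letting $\ell\to0$, we find that
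\[
\cp Y_r\le\cp I_r\qquad\mbox{for all finite }Y\subset\Sigma\mbox{ and all }r>0 .
\]
Given $\eta>0$, choose $Y$ with $\Sigma\subset Y_\eta$. Then
\[
\cp\Sigma_r\le\cp Y_{r+\eta}\le\cp I_{r+\eta}\le\cp\big((1+\eta/r)I_r\big),
\]
and the theorem follows as $\eta\to0$.
\end{proof}

\end{document}
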